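\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\maH}{\mathcal{H}}
\newcommand{\maV}{\mathcal{V}}
\newcommand{\CIc}{\mathcal{C}^\infty_c}
\newcommand{\CI}{\mathcal{C}^\infty}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}

\title[The index of perturbed Dirac operators]{A short proof of the
index formula for perturbed Dirac operators on Lie manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
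We give a short proof of the formula of Carvalho and Nistor for the
index of a Dirac operator with an unbounded potential on an
even-dimensional Lie manifold, including their description of the
domain. A cutoff function couples the operator to a similar one on a
closed manifold. The coupled potential is invertible everywhere, and
a single inequality then shows that the two indices agree. The only
index theorem used is that of Atiyah and Singer for closed manifolds.
No pseudodifferential calculus, groupoids, $KK$-theory, or comparison
of eigenvalues is needed.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A Dirac operator on a non-compact manifold can often be made Fredholm
by adding a potential that is invertible at infinity. Beginning with
the work of Callias, the resulting index has been computed in many
settings \cite{Anghel, BM, Bunke, Callias}. Carvalho and Nistor
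\cite{CN} treated unbounded potentials on arbitrary even-dimensional
Lie manifolds and obtained a formula that involves only characteristic
classes. Our aim is to prove their theorem by elementary means.

Let $(M,\maV)$ be an even-dimensional Lie manifold with interior $M_0$
(the definitions are in Section \ref{sec1}). The operators in question
are
\begin{equation*}
  T = D + V, \qquad V = f^{-1}V_0, \qquad f = \prod x_k^{a_k},
\end{equation*}
where $D$ is a generalized Dirac operator, the $x_k$ define the
hyperfaces of $M$, the $a_k$ are positive integers, and $V_0$ is a
smooth potential on $M$ that is invertible on $\partial M$. The main
result, Theorem \ref{thm.main}, is \cite[Theorem 3.13]{CN} together
with the description of the domain of $T$. It says that the chiral
part $T^+$ is Fredholm and that
\begin{equation*}
  \ind(T^+) = \ch_0[\sigma_1(D^+)]\, \ch_0 \pi^*[V_0]\,
  \pi^*Td(T_\CC M)[TM_0].
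\end{equation*}

The proof in \cite{CN} introduces a second Lie structure on $M$ and
uses the pseudodifferential calculus and Fredholm criteria of its
groupoid. It then deforms an operator of order zero, inside a
$C^*$-algebra, to one covered by the index theorem of \cite{Carvalho}.
There are three other established ways of localizing an index of this
kind. One can identify it with a Kasparov product \cite{Bunke, vdD,
Kucerovsky}. One can apply a relative index theorem \cite{Anghel,
Bunke, GL}, as is done for instance in \cite{Zhang}. Finally, one can
follow Witten \cite{Witten} and compare small eigenvalues when the
potential is large \cite{FFMOYY, Furuta}. Each of these rests on a
comparison theorem that requires its own theory or its own series of
estimates.

Here the comparison consists of squaring a $2 \times 2$ matrix. Suppose
that an operator $D_X + V_X$ on a closed manifold $X$ agrees with $T$
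near the set $Z$ where $V$ is singular, and that $V_X$ is invertible
off $Z$. For a cutoff function $\chi$ equal to $1$ on $Z$, the square
of the second matrix in
\begin{equation}\label{eq.intro}
  \begin{pmatrix} D & 0 \\ 0 & -D_X \end{pmatrix}
  + t \begin{pmatrix} V & \chi \\ \chi & -V_X \end{pmatrix}
\end{equation}
is diagonal and strictly positive. So \eqref{eq.intro} is invertible
for large $t$, while its index is the difference of the two indices.

The ingredients have precedents. An off-diagonal term is the usual way
of showing that a cycle plus its opposite vanishes in $K$-theory.
Closest to our argument is Bunke's proof of the relative index theorem
\cite{Bunke}, in which a matrix of cutoff functions anticommutes with a
sum of four operators up to a compact error (see also
\cite[Section 2]{vdD}). Invertible coupled operators are used in
\cite{AFFMOY, FM} to compare lattice and continuum indices. It is also
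well known that a large, everywhere invertible potential gives an
invertible operator \cite[Section 2]{vdD}, and doubling a compact
domain is classical \cite{GL}. The simplification comes from making
the cutoff part of the potential, so that this last estimate performs
the excision by itself.

We now describe the contents, working backwards. Section \ref{sec3}
studies the operator \eqref{eq.intro} and proves the theorem. Section
\ref{sec2} constructs $X$ and computes the index there. We obtain $X$
as a hypersurface of $M_0 \times \RR$, so no deformation to a product
structure is needed. Section \ref{sec1} determines the domain of $T$.
Besides the Atiyah--Singer theorem (Theorem \ref{thm.AS}), we use only
the Bochner formula, elliptic regularity, Rellich's lemma, the
stability of the Fredholm index, and the formal properties of
topological $K$-theory. No result of \cite{CN} is used.

\section{Dirac operators on Lie manifolds}\label{sec1}

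In this section, we fix the notation and show that $T^+$ is Fredholm.
The Lie structure enters the analysis only through Lemma
\ref{lem.bounds}.

\subsection{Operators and potentials}\label{ss.setting}
Let $M$ be a compact connected manifold with corners, of even dimension
$n$, with non-compact interior $M_0$. A \emph{Lie manifold} structure
on $M$ \cite{ALN} is a Lie algebra $\maV$ of vector fields tangent to
all faces, which is the $\CI(M)$-module of sections of a vector bundle
$A \to M$ with $A|_{M_0} = TM_0$. We fix a metric on $A$ and use it to
identify $A^*$ with $A$. It restricts to a Riemannian metric $g$ on
$M_0$, and $\|\cdot\|$ denotes the corresponding $L^2$-norm.

A \emph{connection} on a bundle over $M$ will mean an $A^*$-valued
connection: the derivatives $\nabla_Y$ are given for $Y \in \maV$ and
preserve smoothness on $M$. Let $W \to M$ be a $\ZZ_2$-graded Hermitian
Clifford module with grading operator $\gamma$. Thus $c(\xi)$ is odd
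and skew-adjoint for $\xi \in A$, and $c(\xi)^2 = -|\xi|^2$. Let
$E \to M$ be a graded Hermitian bundle. Both carry Hermitian
connections that preserve the gradings. The one on $W$ is admissible,
that is, compatible with $c$ and the Levi-Civita connection. The
\emph{Dirac operator} of $S := W \hot E$ is given in a local
orthonormal frame by
\begin{equation*}
  D = \sum c(e_j)\nabla_{e_j}.
\end{equation*}
It is odd and symmetric, with principal symbol
$\sigma_1(D)(\xi) = ic(\xi)$. For any odd operator $P$, we write
$P^\pm$ for its restrictions to the even and odd parts.

Let $V_0$ be a smooth, odd, self-adjoint endomorphism of $E$ over $M$
that is invertible on $\partial M$. Then
\begin{equation*}
  Z := \{x \in M : V_0(x) \text{ is not invertible}\}
\end{equation*}
is a compact subset of $M_0$. We let $V_0$ act on $S$ as
$1 \hot V_0 = \gamma \otimes V_0$, so that it anticommutes with every
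$c(\xi)$. Let $x_k$ be defining functions of all the hyperfaces of $M$,
let $a_k$ be positive integers, and put
\begin{equation*}
  f := \prod x_k^{a_k}, \qquad V := f^{-1}V_0, \qquad
  T_t := D + tV, \qquad T := T_1.
\end{equation*}

\begin{lem}\label{lem.bounds}
The form $d\log f$ is bounded on $M_0$. The operators
$D^2 - \nabla^*\nabla$ and $R := DV + VD$ are bundle endomorphisms.
The first is bounded, and $|R| \le Cf^{-1}$.
\end{lem}

\begin{proof}
Smooth sections over the compact space $M$ are bounded. Each
$Y \in \maV$ is tangent to $\{x_k = 0\}$, so $Y(x_k)/x_k \in \CI(M)$.
Hence $d\log f$ is a smooth section of $A^*$. Since $\maV$ is closed
under brackets, the curvature
$F(Y,Y') = [\nabla_Y,\nabla_{Y'}] - \nabla_{[Y,Y']}$ of $S$ is a smooth
section of $\Lambda^2A^* \otimes \End(S)$. This bounds the right-hand
side of the Bochner formula \cite[Theorem II.8.2]{LM},
\begin{equation*}
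  D^2 - \nabla^*\nabla = \tfrac12 \sum c(e_j)c(e_k)F(e_j,e_k).
\end{equation*}
Finally, $R = \sum c(e_j)(\nabla_{e_j}V)$ because $V$ anticommutes with
$c$, and $f\nabla V = \nabla V_0 - d\log f \otimes V_0$ is smooth on
$M$.
\end{proof}

\subsection{The domain and the Fredholm property}
Consider the graded Hilbert space
\begin{equation*}
  \maH := \{u \in H^1_{loc}(M_0;S) :\
  \|u\|_{\maH}^2 := \|\nabla u\|^2 + \|f^{-1}u\|^2 < \infty\}.
\end{equation*}

\begin{prop}\label{prop.domain}
For $t > 0$, the operator $T_t$ is essentially self-adjoint on
$\CIc(M_0;S)$, and its closure has domain $\maH$. For $b \in \RR$, the
operator $T_t^+ : f^b\maH^+ \to f^bL^2(M_0;S^-)$ is Fredholm, with index
independent of $t$ and $b$.
\end{prop}

\begin{proof}
We begin with the usual cutoff argument. Choose
$\psi \in \CIc(\RR;[0,1])$ with $\psi(0) = 1$ and put
$\phi_j := \psi(j^{-1}\log f) \in \CIc(M_0)$. Then $\phi_j \to 1$
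pointwise and, by Lemma \ref{lem.bounds}, $d\phi_j \to 0$ uniformly.
Cutting off with $\phi_j$ and mollifying shows that $\CIc(M_0;S)$ is
dense in $\maH$. If $u \in L^2$ and $(T_t \pm i)u = 0$ weakly, then $u$
is smooth by ellipticity, and
\begin{equation*}
  \|\phi_ju\| \le \|(T_t \pm i)\phi_ju\| = \|c(d\phi_j)u\| \to 0.
\end{equation*}
So $u = 0$, and $T_t$ is essentially self-adjoint.

Lemma \ref{lem.bounds} also gives
\begin{equation*}
  T_t^2 = \nabla^*\nabla + f^{-2}\big(t^2V_0^2 + O(f)\big).
\end{equation*}
The endomorphism in parentheses is bounded, and it is uniformly
positive near $\partial M$. Hence the graph norm of $T_t$ is equivalent
to $\|\cdot\|_{\maH}$ on $\CIc(M_0;S)$, and the closure has domain
$\maH$.

The $L^2$-norm of $u \in \maH$ over $\{f < \epsilon\}$ is at most
$\epsilon\|u\|_{\maH}$, so the inclusion $\maH \subset L^2$ is compact
by Rellich's lemma. As $T_t + i : \maH \to L^2$ is invertible, $T_t$
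and $T_t^+$ are Fredholm. They depend continuously on $t$ in norm, so
the index is constant. Finally, $f^{-b}T_tf^b - T_t = b\,c(d\log f)$ is
bounded on $L^2$, hence compact from $\maH$ to $L^2$.
\end{proof}

\begin{rmk}
The domain in \cite{CN} is the space $\mathcal{K}^1_1$ of all $u = fv$
with $v$ and $f\nabla v$ in $L^2$. It equals $\maH$, since
$f\nabla v = \nabla u - d\log f \otimes u$. Using the volume form of
$f^{-2}g$ in place of that of $g$ multiplies both $\maH$ and $L^2$ by
$f^{n/2}$. That convention is the case $b = n/2$.
\end{rmk}

\section{Index formula on a closed manifold}\label{sec2}

In this section, we define the classes that appear in the index formula
and show that the formula computes an index on a closed manifold.
Throughout, $K$-theory has compact supports, $\ch_0$ and $\ch_1$ are
the even and odd Chern characters, and $\pi$ denotes a bundle
projection. The total space of a tangent bundle is oriented by its
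almost complex structure.

\subsection{Symbol classes}\label{ss.symbols}
Let $\overline{A}$ be the fiberwise radial compactification of $A$. Let
$\Omega := \partial\overline{A} = S^*A \cup \overline{A}|_{\partial M}$,
with projection $\pi_\Omega : \Omega \to M$, so that
$\overline{A} \smallsetminus \Omega = TM_0$. For $\xi \in A_x$, put
\begin{equation*}
  p(\xi) := ic(\xi) + V_0(x), \qquad \text{so that} \qquad
  p(\xi)^2 = |\xi|^2 + V_0(x)^2.
\end{equation*}
Thus $p$ is invertible outside the copy of $Z$ in the zero section, and
it defines a class
\begin{equation*}
  [\widetilde\sigma_{full}(T^+)] := [\pi^*S^+,\pi^*S^-,p^+]
  \in K^0(TM_0) = K^0(\overline{A},\Omega).
\end{equation*}
The map $(p(1+p^2)^{-1/2})^+$ extends continuously to $\overline{A}$.
Its restriction to $\Omega$ is an isomorphism, the \emph{full symbol}
$\sigma_{full}(T^+)$. We put
\begin{equation*}
  [\sigma_{full}(T^+)] := [\theta^{-1}\sigma_{full}(T^+)]
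  \in K^1(\Omega),
\end{equation*}
where $\theta : S^+ \to S^-$ is any isomorphism over $M$. For example,
$\theta$ may be Clifford multiplication by a nowhere zero section of
$A$, which exists because $M$ is connected and
$\partial M \neq \emptyset$.

These are the classes of \cite{CN}. There they are read off from
\begin{equation*}
  f^{1/2}Tf^{1/2} = \sum c(e_j)\nabla_{fe_j} + V_0
  + \tfrac12 f\,c(d\log f)
\end{equation*}
by replacing $\nabla_{fe_j}$ with $i\xi_j$ and dropping the last term,
which vanishes on $\partial M$.

Let also $[\sigma_1(D^+)] \in K^0(\overline{A},S^*A)$ be the class of
$ic(\xi) : W^+ \to W^-$, the symbol before twisting with $E$, and let
$[V_0] := [E^+,E^-,V_0^+] \in K^0(M,\partial M)$.

\begin{lem}\label{lem.three}
The number
$I := \ch_0[\widetilde\sigma_{full}(T^+)]\,\pi^*Td(T_\CC M)[TM_0]$
satisfies
\begin{align*}
  I &= \ch_1[\sigma_{full}(T^+)]\,\pi_\Omega^*Td(T_\CC M)[\Omega] \\
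    &= \ch_0[\sigma_1(D^+)]\,\ch_0\pi^*[V_0]\,\pi^*Td(T_\CC M)[TM_0].
\end{align*}
\end{lem}

\begin{proof}
The connecting map $K^1(\Omega) \to K^0(\overline{A},\Omega)$ sends
$[\sigma_{full}(T^+)]$ to
$[\pi^*S^+,\pi^*S^+,\theta^{-1}\sigma_{full}(T^+)]$. This equals
$[\widetilde\sigma_{full}(T^+)]$, because $\theta$ is invertible over
all of $\overline{A}$. The Chern character commutes with connecting
maps and $[\Omega] = \partial[\overline{A}]$, so Stokes' formula gives
the first equality. Next, $p = ic \hot 1 + 1 \hot V_0$ is the standard
representative of the product $[\sigma_1(D^+)] \cdot \pi^*[V_0]$
\cite[Section 2.6]{Atiyah}. The second equality follows, since $\ch_0$
is multiplicative.
\end{proof}

\subsection{The closed model}
We now place a neighborhood of $Z$ inside a closed manifold.

\begin{lem}\label{lem.model}
There are a closed Riemannian $n$-manifold $X$, a graded Hermitian
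Clifford module $(S_X,c_X)$ over $X$, an odd symmetric first order
differential operator $D_X$ on $S_X$ with symbol $ic_X$, and an odd
self-adjoint endomorphism $V_X$ of $S_X$ such that:
\begin{enumerate}[\rm(i)]
\item a neighborhood $U$ of $Z$ in $M_0$ is identified isometrically
with an open subset of $X$, and $(S_X,D_X,V_X) = (S,D,V)$ over $U$;
\item $V_X$ anticommutes with $c_X$ and is invertible on
$X \smallsetminus Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $U$ be a relatively compact open neighborhood of $Z$ in $M_0$. By
Sard's theorem, there is a smooth real function $h$ on $M_0$ that
equals $1$ on $U$, is negative outside a compact set, and has $0$ as a
regular value. Then
\begin{equation*}
  X := \{(x,s) \in M_0 \times \RR :\ s^2 = h(x)\}
\end{equation*}
is a closed hypersurface, which we give the metric induced by
$g + ds^2$. We identify $U$ with the open subset $U \times \{1\}$ of
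$X$. Let $q : X \to M_0$ be the projection, and let $\nu$ be the
normalized gradient of $s^2 - h$, so that $\nu = \partial_s$ on $U$.

The formula $c_X(\xi + \tau\partial_s) := c(\xi) + i\tau\gamma$ defines
a skew-adjoint Clifford action of $T(M_0 \times \RR)|_X$ on
$W_X := q^*W$. The self-adjoint involution $-ic_X(\nu)$ anticommutes
with the action of $TX$ and equals $\gamma$ on $U$. With this grading,
$W_X$ is a graded Clifford module over $X$ that extends $W|_U$.

Let $E_X^+ := q^*E^+$. Define $E_X^-$ by gluing $E^-|_U$ to
$E_X^+|_{X \smallsetminus Z}$ over $U \smallsetminus Z$, by means of
the isomorphism $V^+ : E^+ \to E^-$. Then $V^+$ on $U$ and the identity
on $X \smallsetminus Z$ define a single map $v : E_X^+ \to E_X^-$,
invertible off $Z$. Give $E_X^-$ a metric that agrees near $Z$ with
that of $E^-$. Put $S_X := W_X \hot E_X$ and $V_X := 1 \hot (v + v^*)$.
Then (ii) holds.

Finally, choose a connection on $S_X$ that preserves the grading and
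agrees near $Z$ with that of $S$. Let $D_X$ be the symmetric part of
$\sum c_X(e_j)\nabla_{e_j}$. Then (i) holds after shrinking $U$.
\end{proof}

\subsection{Applying the Atiyah--Singer theorem}
We use the following form of \cite[Theorem 2.12]{AS3}, which does not
require $X$ to be orientable.

\begin{thm}[Atiyah--Singer]\label{thm.AS}
An elliptic differential operator $P$ on a closed $n$-manifold $X$,
with symbol class $[\sigma(P)] \in K^0(TX)$, has index
$(-1)^n\ch_0[\sigma(P)]\,\pi^*Td(T_\CC X)[TX]$.
\end{thm}

\begin{prop}\label{prop.closed}
For every $t$, we have $\ind(D_X + tV_X)^+ = I$.
\end{prop}

\begin{proof}
By Lemma \ref{lem.model}(ii),
$(ic_X(\xi) + rV_X)^2 = |\xi|^2 + r^2V_X^2$. The zero section of $TX$
is compact. Letting $r$ run from $0$ to $1$, we see that the symbol
class of $(D_X + tV_X)^+$ is represented by $(ic_X + V_X)^+$, which is
invertible off $Z$. Over $U$, the maps $ic + f^{-r}V_0$,
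$0 \le r \le 1$, are invertible off $Z$ and join $p$ to $ic_X + V_X$.

Hence this symbol class and $[\widetilde\sigma_{full}(T^+)]$ are the
extensions by zero of the same class $\alpha \in K^0(TU)$. The Chern
character commutes with extension by zero, and $n$ is even. By Theorem
\ref{thm.AS}, both numbers therefore equal
$\ch_0(\alpha)\,\pi^*Td(T_\CC U)[TU]$.
\end{proof}

\section{The index of perturbed Dirac operators}\label{sec3}

It remains to show that the index on $M_0$ equals the index on $X$. We
keep the notation of Lemma \ref{lem.model}.

\subsection{The coupled operator}
Fix a real function $\chi \in \CIc(U)$ with $\chi = 1$ on $Z$.
Multiplication by $\chi$, followed by extension by zero, takes sections
over $M_0$ to sections over $X$, and conversely. These two maps are
adjoint to each other. Consider
\begin{equation*}
  \DD := \begin{pmatrix} D & 0 \\ 0 & -D_X \end{pmatrix}, \qquad
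  \VV := \begin{pmatrix} V & \chi \\ \chi & -V_X \end{pmatrix}
\end{equation*}
on $L^2(M_0;S) \oplus L^2(X;S_X)$. We \emph{reverse} the grading of the
second summand. Then $\DD$ and $\VV$ are both odd and symmetric.

\begin{prop}\label{prop.coupled}
For large $t$, we have $\ind(T_t^+) = \ind(D_X + tV_X)^+$.
\end{prop}

\begin{proof}
Since $D = D_X$ and $V = V_X$ over $U$,
\begin{equation*}
  \VV^2 = \begin{pmatrix} V^2 + \chi^2 & 0 \\
          0 & V_X^2 + \chi^2 \end{pmatrix}, \qquad
  \DD\VV + \VV\DD = \begin{pmatrix} R & c(d\chi) \\
          -c(d\chi) & R_X \end{pmatrix}.
\end{equation*}
Here $R_X := D_XV_X + V_XD_X$ is a bundle endomorphism, because $V_X$
anticommutes with $c_X$.

Put $w := f^{-1}$ on $M_0$ and $w := 1$ on $X$, so that $\inf w > 0$.
The endomorphisms $V_0^2 + f^2\chi^2$ and $V_X^2 + \chi^2$ are positive
definite at every point of the compact spaces $M$ and $X$,
respectively. Hence $\VV^2 \ge \delta w^2$ for some $\delta > 0$. Also
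$\DD\VV + \VV\DD \ge -Cw^2$ for some $C > 0$, since $R = O(w)$ by Lemma
\ref{lem.bounds} and the other entries are bounded. For smooth,
compactly supported $u$, it follows that
\begin{equation}\label{eq.key}
\begin{split}
  \|(\DD + t\VV)u\|^2
  &= \|\DD u\|^2 + t^2\|\VV u\|^2 + t\big((\DD\VV + \VV\DD)u,u\big) \\
  &\ge (\delta t^2 - Ct)\,\|wu\|^2.
\end{split}
\end{equation}

By Proposition \ref{prop.domain} and ellipticity on $X$, the diagonal
part of $\DD + t\VV$ is self-adjoint on $\maH \oplus H^1(X;S_X)$, and
these $u$ form a core. The off-diagonal part is symmetric and bounded
on $L^2$, so the same holds for $\DD + t\VV$. By \eqref{eq.key}, this
self-adjoint operator is invertible for $t > C/\delta$. In particular,
$(\DD + t\VV)^+$ has index zero.

The domain embeds compactly in $L^2$, so removing the off-diagonal part
does not change the index. In view of the reversed grading,
\begin{equation*}
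  0 = \ind(T_t^+) + \ind(D_X + tV_X)^-
    = \ind(T_t^+) - \ind(D_X + tV_X)^+. \qedhere
\end{equation*}
\end{proof}

\subsection{The formula for unbounded potentials}
We can now prove the theorem of Carvalho and Nistor.

\begin{thm}\label{thm.main}
Let $(M,\maV)$ be an even-dimensional Lie manifold, and let
$T = D + f^{-1}V_0$ be as in Subsection \ref{ss.setting}. Then $T$ is
essentially self-adjoint, and its closure has domain
$\maH = \mathcal{K}^1_1$. The operator $T^+ : \maH^+ \to L^2(M_0;S^-)$
is Fredholm, and
\begin{align*}
  \ind(T^+)
  &= \ch_0[\widetilde\sigma_{full}(T^+)]\,\pi^*Td(T_\CC M)[TM_0] \\
  &= \ch_1[\sigma_{full}(T^+)]\,\pi_\Omega^*Td(T_\CC M)[\Omega] \\
  &= \ch_0[\sigma_1(D^+)]\,\ch_0\pi^*[V_0]\,\pi^*Td(T_\CC M)[TM_0].
\end{align*}
For every $b \in \RR$, the operator
$T^+ : f^b\maH^+ \to f^bL^2(M_0;S^-)$ is Fredholm with the same index.
\end{thm}

\begin{proof}
Proposition \ref{prop.domain} gives everything except the value of the
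index. For large $t$, Propositions \ref{prop.domain},
\ref{prop.coupled}, and \ref{prop.closed} give in turn
\begin{equation*}
  \ind(T^+) = \ind(T_t^+) = \ind(D_X + tV_X)^+ = I.
\end{equation*}
By Lemma \ref{lem.three}, each of the three expressions equals $I$.
\end{proof}

\begin{rmk}
For Dirac operators, the argument also gives the companion result on
bounded potentials \cite[Theorem 3.7]{CN}. Suppose that the vector
fields in $\maV$ vanish on $\partial M$ and that the connection on $E$
is an ordinary connection over $M$. Take $V = V_0$. The cutoffs
$\phi_j$ and the Bochner formula show that $T_t$ is essentially
self-adjoint with domain $H^1 = \{u \in L^2 : \nabla u \in L^2\}$. Now
$R$ vanishes on $\partial M$, so $T_t^2 - D^2 = t^2V_0^2 + tR$ is
uniformly positive outside a compact set $K_t \subset M_0$. Hence
\begin{equation*}
  \|u\|_{H^1} \le C_t\big(\|T_tu\| + \|u\|_{L^2(K_t)}\big).
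\end{equation*}
By Rellich's lemma, the self-adjoint operator $T_t$ is Fredholm for all
$t > 0$. Lemma \ref{lem.model} and Propositions \ref{prop.closed} and
\ref{prop.coupled} then apply with $f$ replaced by $1$, and
$\ind(D + V_0)^+ = I$. The pseudodifferential operators also treated in
\cite{CN} are not considered here.
\end{rmk}

\end{document}
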